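\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Gradient Descent Avoids Strict Saddles:\\ A Proof Without Invariant Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panageas and Piliouras proved that gradient descent on a twice continuously differentiable function converges to a strict saddle only from a set of initial conditions of measure zero, even when the critical points are non-isolated and the Hessian is bounded only on a forward invariant region. We give a self-contained proof that takes less than a page. It uses the spectral theorem, the fundamental theorem of calculus and Fubini's theorem, with a one-line matrix identity in place of the center-stable manifold theorem. The same argument covers every sequence of small step-sizes with infinite sum.
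\end{abstract}

\section{Introduction}

Gradient descent can stall at any critical point of a non-convex cost function, yet it is rarely seen to converge to a saddle. Lee, Simchowitz, Jordan and Recht \cite{LSJR} explained this by showing that the initial conditions attracted to isolated strict saddles form a set of measure zero. Panageas and Piliouras \cite{PP} then allowed continuums of saddles, and replaced global smoothness by smoothness on a forward invariant region.

The statement is elementary, but the proofs we know are not. They have three stages. First, one places the points that stay near a saddle forever on a graph of positive codimension. This is the center-stable manifold theorem, whose proof solves a fixed-point problem in a space of functions or of sequences. Second, one passes to countably many saddles. Third, one pulls the graphs back along the dynamics, after showing that preimages of null sets are null.

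In this work we dispense with the first and third stages. A Borel set is null if it meets every line of some fixed direction at most once. So it is enough to show that two nearby initial conditions which differ in a suitable direction cannot both be captured near a saddle. To see this, let $A$ be the Jacobian of the gradient descent map at the saddle, and let $G=A^2-cI$ for a generic $c$ slightly larger than $1$. Since $A$ is symmetric,
\[
A^{\top}GA-cG=G^2 ,
\]
which is positive definite. It follows that near the saddle the quadratic form of $G$, evaluated on the difference of two trajectories, grows geometrically once it is positive. The two trajectories therefore cannot both stay. We never split the space into stable and unstable parts, modify the map, solve a fixed-point problem, or invert a nonlinear map.

\subsection{Related work}\label{sec:related}

The proof in \cite{PP} and its streamlined form in \cite{LPPSJR} quote the center-stable manifold theorem \cite[Theorem III.7]{Shub}. Mu\c{s}at and Boumal \cite{MB25} allow larger step-sizes by quoting \cite[Theorem 5.1]{HPS} instead. Other works prove the version they need. Cheridito, Jentzen and Rossmannek \cite{CJR}, extending \cite{PPW}, construct a Lipschitz center-stable graph. Mu\c{s}at and Boumal \cite{MB26} use the graph transform, together with a potential that blows up along trajectories off the graphs. Qiu, Ma, Milzarek and Zhang \cite{QMMZ} use the Lyapunov--Perron method. These works reach settings that we do not treat, but all of them rest on the construction of a graph.

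The ideas we borrow are the following. That two trapped points cannot differ by a vector in an unstable cone is the uniqueness half of the classical theory of invariant manifolds \cite{HPS,Shub}. Expressing this by an indefinite Lyapunov function on pairs of trajectories appears in Lewowicz \cite{Lew} and Zgliczy\'nski \cite{Zg}. In particular, inequality \eqref{eq:growth} below is a cone condition of the kind that Capi\'nski and Zgliczy\'nski \cite{CZ} use to construct invariant manifolds. In optimization, the closest argument is that of Jin, Ge, Netrapalli, Kakade and Jordan \cite{Jin}. They compare two trajectories started apart along a direction of negative curvature, and deduce that the set of points which remain stuck for a given finite time is thin, assuming a Lipschitz Hessian. Handling non-isolated saddles by a countable cover is the idea of \cite{PP}.

Our contribution is the resulting proof. It uses the cone condition alone, obtains that condition from the explicit choice $G=A^2-cI$ with no estimates, and pulls back a single vector instead of a null set.

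\subsection{Organization}
Section \ref{sec:prelims} fixes notation and states the theorems, and Section \ref{sec:proofs} proves them. Section \ref{sec:examples} illustrates the argument on two examples from \cite{PP}, and Section \ref{sec:conclusion} discusses its limits.

\section{Preliminaries}\label{sec:prelims}

{\bf Notation:} We write $\|\cdot\|$ for the Euclidean norm and the spectral norm, $Dh$ for the Jacobian of a map $h$, and $X\succ0$ when the symmetric matrix $X$ is positive definite. A set is \emph{null} if it has Lebesgue measure zero.

Throughout, $\cS\subseteq\R^N$ is open and $f:\cS\to\R$ is twice continuously differentiable. Gradient descent with step-size $\alpha>0$ iterates the map
\[
g(x)=x-\alpha\nabla f(x),
\]
whose Jacobian $Dg(x)=I-\alpha\nabla^2f(x)$ is symmetric. The $k$-th iterate of $g$ is denoted by $g^k$.

\begin{definition}\leavevmode
\begin{itemize}
\item A point $p\in\cS$ is a \emph{strict saddle} if $\nabla f(p)=0$ and $\nabla^2f(p)$ has a negative eigenvalue.
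\item The set $\cS$ is \emph{forward invariant} under $g$ if $g(\cS)\subseteq\cS$.
\item A \emph{rational ball} is an open ball with center in $\mathbb{Q}^N$ and rational radius. There are countably many of them, and every point lies in arbitrarily small ones.
\end{itemize}
\end{definition}

\subsection{Main Results}

\begin{theorem}[Non-isolated, forward invariant]\label{thm:main}
Suppose that $\sup_{x\in\cS}\|\nabla^2f(x)\|\le L<\infty$, that $0<\alpha<1/L$, and that $g(\cS)\subseteq\cS$. Then the set $W$ of points $x\in\cS$ for which $g^k(x)$ converges to a strict saddle is null.
\end{theorem}

Nothing is assumed about the set of critical points. This is Theorem 3 of \cite{PP}, except that $\cS$ need not be convex. The case $\cS=\R^N$ is Theorem 2 of \cite{PP}.

Varying step-sizes have so far been treated through non-autonomous versions of the center-stable manifold theorem: see \cite{PPW} for isolated saddles and \cite{MB26} for non-isolated ones. In our proof they change only one step. We include the next statement to show this, and do not claim that its conclusion is new.

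\begin{theorem}[Varying step-sizes]\label{thm:varying}
Suppose that $\sup_{x\in\cS}\|\nabla^2f(x)\|\le L<\infty$. Fix step-sizes $0<\alpha_k<1/L$ with $\sum_{k\ge0}\alpha_k=\infty$, and suppose that $\cS$ is forward invariant under every map $g_k(x)=x-\alpha_k\nabla f(x)$. Then the set of $x_0\in\cS$ for which the sequence $x_{k+1}=g_k(x_k)$ converges to a strict saddle is null.
\end{theorem}

\section{Proving the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We use the following form of the mean value theorem twice.

\begin{lemma}\label{lem:mv}
Let $h:\cS\to\R^N$ be continuously differentiable, let $x\in\cS$, and let $\cO$ be an open set of $N\times N$ matrices containing $Dh(x)$. Then $x$ lies in a rational ball $B\subseteq\cS$ such that, for all $y,z\in B$,
\[
h(y)-h(z)=M(y-z)\quad\text{for some }M\in\cO .
\]
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so that $\cO$ contains every matrix within distance $\varepsilon$ of $Dh(x)$. Choose $B\ni x$ so small that $\|Dh-Dh(x)\|\le\varepsilon$ on $B$, and take $M=\int_0^1Dh(z+t(y-z))\,dt$.
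\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For rational balls $U,B\subseteq\cS$ and an integer $n\ge1$, consider the Borel set
\[
E(U,B,n)=\{y\in U:\ g^k(y)\in B\text{ for all }k\ge n\}.
\]
There are countably many such sets, so it suffices to show that each $x\in W$ belongs to one that is null. Fix $x\in W$ and let $p$ be the strict saddle to which $g^k(x)$ converges.

\medskip\noindent
\emph{Step 1: choosing $B$ and $n$.}
The symmetric matrix $A=I-\alpha\nabla^2f(p)$ has an eigenvector $v$ with eigenvalue $\lambda>1$. Pick $c\in(1,\lambda^2)$ that is not an eigenvalue of $A^2$, and put
\[
G=A^2-cI,\qquad q(u)=u^{\top}Gu .
\]
Then $q(v)>0$. Moreover, $G$ is symmetric, is invertible and commutes with $A$, so
\[
A^{\top}GA-cG=G^2\succ0 .
\]
Thus $A=Dg(p)$ lies in the open set $\{M: M^{\top}GM-cG\succ0\}$. Lemma \ref{lem:mv} gives a rational ball $B\ni p$ such that
\begin{equation}\label{eq:growth}
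q\big(g(y)-g(z)\big)\ \ge\ c\,q(y-z)\qquad\text{for all }y,z\in B .
\end{equation}
Since $g^k(x)\to p$, we can choose $n\ge1$ with $g^k(x)\in B$ for all $k\ge n$.

\medskip\noindent
\emph{Step 2: choosing $U$.}
Since $\alpha L<1$, the matrix $Dg=I-\alpha\nabla^2f$ is invertible at every point of $\cS$. By the chain rule, $Dg^n(x)$ is invertible too, so $Dg^n(x)\,w=v$ for some $w\ne0$. Thus $Dg^n(x)$ lies in the open set $\{M: q(Mw)>0\}$. As $q(M(tw))=t^2q(Mw)$, Lemma \ref{lem:mv} gives a rational ball $U\ni x$ such that
\begin{equation}\label{eq:start}
q\big(g^n(y)-g^n(z)\big)>0\qquad\text{whenever }y,z\in U\text{ and }y-z=tw\text{ with }t\ne0 .
\end{equation}

\medskip\noindent
\emph{Step 3: the set $E=E(U,B,n)$, which contains $x$, is null.}
Suppose that two distinct points $y,z\in E$ lie on a line parallel to $w$. Both trajectories are in $B$ from time $n$ on, so \eqref{eq:growth} and \eqref{eq:start} give
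\[
q\big(g^{n+j}(y)-g^{n+j}(z)\big)\ \ge\ c^{\,j}\,q\big(g^n(y)-g^n(z)\big)\longrightarrow\infty\qquad\text{as }j\to\infty .
\]
This is impossible, because $B$ is bounded. Hence $E$ meets each line parallel to $w$ in at most one point, and it is null by Fubini's theorem.
\end{proof}

\begin{remark}
The bound $\alpha L<1$ was used only to invert $Dg$ in Step 2. The proof therefore applies to any $\alpha>0$ for which $g(\cS)\subseteq\cS$ and $I-\alpha\nabla^2f$ is nowhere singular, which is the hypothesis used in \cite{LPPSJR}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:varying}}

\begin{proof}
We follow the previous proof with $g_{k-1}\circ\dots\circ g_0$ in place of $g^k$. Step 1 now needs a form $q$ that works for all step-sizes at once.

Let $H=\nabla^2f(p)$, and let $v$ be an eigenvector of $H$ with eigenvalue $-\gamma<0$. Pick $\delta\in(0,\gamma)$ so that $G=-(H+\delta I)$ is invertible, and put $q(u)=u^{\top}Gu$. Then $q(v)>0$. For every matrix $M$ and real number $a$,
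\[
(I-aM)^{\top}G(I-aM)-(1+a\delta)^2G=a\,R(a,M),
\]
where
\[
R(a,M)=aM^{\top}GM-M^{\top}G-GM-(2\delta+a\delta^2)G .
\]
Since $G$ commutes with $H$ and $\|H\|\le L$, for $0\le a\le1/L$ we have
\[
R(a,H)=G\big((2+a\delta)I-aH\big)G\succ0 .
\]
So $H$ lies in the open set $\cO=\{M: R(0,M)\succ0\text{ and }R(1/L,M)\succ0\}$. As $R$ is affine in $a$, every $M\in\cO$ satisfies $R(a,M)\succ0$ for all $a\in[0,1/L]$. Lemma \ref{lem:mv}, applied to $h=\nabla f$, gives a rational ball $B\ni p$ such that
\[
q\big(g_k(y)-g_k(z)\big)\ \ge\ (1+\alpha_k\delta)^2\,q(y-z)\qquad\text{for all }y,z\in B\text{ and all }k .
\]
The choice of $n$ is unchanged, and so is Step 2, because every $Dg_k$ is invertible. In Step 3 the factor $c^{\,j}$ becomes $\prod_{k=n}^{n+j-1}(1+\alpha_k\delta)^2$, which tends to infinity because $\sum_k\alpha_k=\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Example for non-isolated critical points}
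The function $f(x)=2x_1x_2+2x_1x_3-2x_1-x_2-x_3$ of \cite{PP} has a line of strict saddles with direction $e=(0,1,-1)$. The eigenvalues of $A$ are $1$ and $1\pm2\sqrt2\,\alpha$, and $Ae=e$. The choice $c=1$ would give $Ge=0$. Then $G^2$ would be only semidefinite, and the openness argument of Step 1 would fail. Any $c\in(1,(1+2\sqrt2\,\alpha)^2)$ works and gives $q(e)<0$. Thus \eqref{eq:growth} allows two trapped points to differ along the line of saddles, while it forbids them to differ along $v=(-\sqrt2,1,1)$.

\subsection{Example for forward invariant set}
As in \cite{PP}, take $f(x)=x_1^2/2+x_2^4/4-x_2^2/2$ on $\cS=(-1,1)\times(-2,2)$, with $\alpha=1/12$. At the saddle $p=0$ we have $A=\diag(11/12,13/12)$, and we may take $c=(25/24)^2$. If $y$ and $z$ lie in the disc of radius $1/3$ about $p$, then $g(y)-g(z)=M(y-z)$ with
\[
M=\diag\Big(\frac{11}{12},\,m\Big),\qquad m=\frac{13-y_2^2-y_2z_2-z_2^2}{12}>\frac{25}{24}.
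\]
Both $G$ and $M^2-cI$ are diagonal with signs $(-,+)$, so $M^{\top}GM-cG=G(M^2-cI)\succ0$, and this disc can serve as $B$. All Jacobians are diagonal, so $w$ is vertical. Indeed, $W$ is the segment $\{x\in\cS:x_2=0\}$, which meets each vertical line at most once.

\section{Conclusion}\label{sec:conclusion}

Avoidance of strict saddles needs only the fact that two trajectories which differ in an unstable direction move apart. For gradient descent, the symmetry of the Hessian reduces this fact to one identity. The argument says nothing about the existence or smoothness of the center-stable manifold, and it gives no bound on the time needed to escape. It also requires both trajectories to use the same step-sizes. It would be interesting to find an inequality like \eqref{eq:growth} for line-search rules, where they do not, and where \cite{MB25} obtains avoidance by modifying the algorithm.

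\end{document}
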